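\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\GG}{\mathbb G}
\newcommand{\G}{\vec G}
\newcommand{\ALPHA}{\vec\alpha}
\newcommand{\vW}{\vec W}
\newcommand{\vU}{\vec U}
\newcommand{\vX}{\vec X}
\newcommand{\vY}{\vec Y}
\newcommand{\vh}{\vec h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Erw}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the cavity lower bounds on the chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
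Ayre, Coja-Oghlan and Greenhill [Combinatorica (2022)] showed that sparse random regular graphs and sparse binomial random graphs are not $q$-colourable beyond the thresholds predicted by the cavity method.
We give a short, elementary proof of both theorems, for every $q\geq3$.
The proof interpolates a moment of the probability that a graph can be coloured while avoiding randomly forbidden colours.
This bounds the probability of $q$-colourability directly, for any degree sequence.
No partition function, Poisson--Dirichlet weights, zero temperature limit or martingale concentration is required.
\hfill{\em MSC: 05C80}
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\subsection{Motivation and background}
The easiest way to show that a random structure has no solution is to count solutions and take the expectation.
For colourings of the binomial random graph $\GG(n,d/n)$ or the random regular graph $\GG(n,d)$, a subject that goes back to Erd\H{o}s and R\'enyi~\cite{ER}, this shows that the chromatic number exceeds $q$ with high probability (w.h.p.) once
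\begin{equation}\label{eqFirst}
\log q+\frac d2\log(1-1/q)<0.
\end{equation}
In the other direction, the second moment method shows that both graphs are $q$-colourable w.h.p.\ if $d<2(q-1)\log(q-1)$~\cite{AchNaor,KPGW}.
Physicists have predicted the exact position of the threshold between these bounds by means of the non-rigorous cavity method~\cite{KPW,ZK}.

Ayre, Coja-Oghlan and Greenhill~\cite{ACG} proved one half of the prediction: beyond the predicted threshold there is no $q$-colouring w.h.p.
Their proof is much more involved than that of~\eqref{eqFirst}.
It replaces colourings by the Potts antiferromagnet, shows that the logarithm of the partition function is concentrated, bounds its mean by interpolating between factor graphs with Poisson--Dirichlet weights, and finally sends the temperature and the Poisson--Dirichlet parameter to zero.

Here we prove the same theorems without ever leaving the setting of proper colourings.
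We still interpolate, but the quantity at one end of our interpolation is the probability of $q$-colourability itself.
The argument consists of one linear inequality, which comes from a sum of squares, and a count of lattice paths.
We first state the two theorems and then discuss earlier work.
Section~\ref{Sec_outline} reduces the theorems to two propositions, which are proved in Section~\ref{Sec_inter}.

\subsection{The random regular graph}
For integers $d,q\geq3$ and $\alpha\in[0,1]$ let
\begin{equation}\label{eqSigma}
\Sigma_{d,q}(\alpha)=\log\left(\sum_{i=1}^{q}(-1)^{i-1}\binom qi\left(1-\frac{i(1-\alpha)}q\right)^d\right)-\frac d2\log\left(1-\frac{(1-\alpha)^2}q\right),
\end{equation}
and set
\[
\Sigma_{d,q}=\min_{0\leq\alpha\leq1}\Sigma_{d,q}(\alpha),\qquad\qquad d_q=\min\{d\geq3:\Sigma_{d,q}<0\}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{ACG}}]\label{Thm_reg}
For all $q\geq3$ and $d\geq d_q$ we have $\chi(\GG(n,d))>q$ w.h.p.
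\end{theorem}

Our proof also gives a quantitative statement: for all fixed $d,q\geq3$,
\begin{equation}\label{eqRate}
\pr[\chi(\GG(n,d))\leq q]\leq\exp\left(n\Sigma_{d,q}+O(\sqrt n)\right).
\end{equation}

\subsection{The binomial random graph}
Here the number $\alpha$ is replaced by a probability distribution $\fa$ on $[0,1]$.
Let $\ALPHA_1,\ALPHA_2,\ldots$ be independent samples from $\fa$ and define, for $k\geq0$,
\begin{equation}\label{eqWU}
\vW_k=\sum_{i=1}^{q}(-1)^{i-1}\binom qi\prod_{j=1}^k\left(1-\frac{i(1-\ALPHA_j)}q\right),\qquad\qquad
\vU=1-\frac{(1-\ALPHA_1)(1-\ALPHA_2)}q.
\end{equation}
For a real $d>0$ let $\vec D\sim\Po(d)$ be independent of the $\ALPHA_j$, and set
\[
\Sigma^*_{d,q}(\fa)=\Erw[\log\vW_{\vec D}]-\frac d2\,\Erw[\log\vU],\qquad
\Sigma^*_{d,q}=\inf_{\fa}\Sigma^*_{d,q}(\fa),\qquad
d_q^*=\inf\{d>0:\Sigma^*_{d,q}<0\}.
\]

\begin{theorem}[{\cite[Theorem~1.3]{ACG}}]\label{Thm_ER}
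For all $q\geq3$ and $d>d_q^*$ we have $\chi(\GG(n,d/n))>q$ w.h.p.
\end{theorem}

The explicit consequences in~\cite{ACG}, such as $d_3^*\leq4.697$ and the bounds for large $q$, come from evaluating these formulas.
They do not depend on how the theorems are proved, and we do not repeat them.

\subsection{Related work}\label{Sec_related}
Interpolation bounds of the present kind originate with Guerra~\cite{Guerra}.
They were carried over to sparse models by Franz and Leone~\cite{FL} and by Panchenko and Talagrand~\cite{PT}, whose scheme is the one adapted in~\cite{ACG}.
For regular graphs the underlying bound on the Potts partition function also follows from general results of Sly, Sun and Zhang~\cite{SSZ} or of Coja-Oghlan and Perkins~\cite{COP}; see also the recent work of Panchenko~\cite{Panchenko} on diluted Potts models.
We neither use nor reprove these positive temperature bounds.
We do take from~\cite{FL,PT} the device of expanding in a power series and checking the sign of each term.
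Lemma~\ref{Lem_kernel} is an instance of it, and also of a classical fact about positive definite kernels~\cite{Schoenberg}.
Fractional moments of conditional expectations are likewise familiar from the hierarchical bounds of~\cite{PT}.

Several authors have made interpolation more combinatorial.
Bayati, Gamarnik and Tetali~\cite{BGT} worked directly with optimal solutions.
They also interpolated the probability of colourability, in order to compare random graphs of different orders.
This shows that the probability has an exponential rate, but does not evaluate the rate.
Salez~\cite{Salez} handled prescribed degrees by letting the interpolation follow a random walk, and Lelarge and Oulamara~\cite{LO} used such a walk to exchange edges for external fields.
The lattice paths of Section~\ref{Sec_paths} are a version of this idea.

Achlioptas and Menchaca-M\'endez~\cite{AMM} obtained unsatisfiability bounds by interpolating the minimum number of violated constraints.
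The argument closest to ours is the recent refinement of their method by Vorobyev~\cite{Vorobyev}, which concerns random $3$-SAT.
It already dispenses with Poisson--Dirichlet weights, averages over random warnings, expresses the effect of a new constraint through frozen variables, and iterates a discrete inequality.
However, it interpolates an expected logarithm, which stays finite because violated constraints receive only a finite penalty.
The error caused by the finite penalty must then be controlled, and a martingale argument is needed to pass from an expectation to a statement that holds w.h.p.

Our main change is to replace the logarithm by a power $\theta\in(0,1]$.
A power is finite at zero, so the constraints can stay hard.
It leaves an indicator unchanged, so the result is a bound on a probability.
It is also non-negative, so that prescribing the degrees costs only an explicit factor, and unwanted lattice paths can simply be discarded.
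For regular graphs $\theta=1$ suffices.
The language of warnings comes from survey propagation (see~\cite{KPW}), and large deviations of colourability were studied with the cavity method by Rivoire~\cite{Rivoire}.

\subsection{Preliminaries and notation}\label{Sec_prelim}
Throughout, $q\geq3$ is fixed, $[q]=\{1,\ldots,q\}$, and a colouring is a proper vertex colouring with colours from $[q]$.
A multigraph with a loop has no colouring.
Asymptotic notation refers to $n\to\infty$, with $dn$ even in the regular case.
We write $\scal\cdot\cdot$ for the Euclidean inner product.

Let $\delta_1,\ldots,\delta_n\geq0$ be integers with even sum $2M>0$.
Give each vertex $v\in[n]$ a set of $\delta_v$ half-edges, and list all half-edges in a uniformly random order $\vh_1,\ldots,\vh_{2M}$.
The {\em configuration model} with these degrees is the multigraph $\G$ whose $i$th edge joins the vertices of $\vh_{2i-1}$ and $\vh_{2i}$, for $i\in[M]$.

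We use two classical facts.
First, if all degrees equal a fixed $d$, then $\G$ is simple with probability $\Omega(1)$, and given that it is simple it is distributed as $\GG(n,d)$~\cite[Chapter~9]{JLR}.
Second, the Loomis--Whitney inequality~\cite{LW} states that if $A\subset\RR^{k+1}$ is a finite union of axis-parallel boxes and $A^{(j)}\subset\RR^k$ is its image under deletion of the $j$th coordinate, then
\begin{equation}\label{eqLW}
\operatorname{vol}(A)^k\leq\prod_{j=1}^{k+1}\operatorname{vol}(A^{(j)}).
\end{equation}
We need~\eqref{eqLW} only to pass from $d=d_q$ to $d>d_q$ in Theorem~\ref{Thm_reg}.

\section{Outline}\label{Sec_outline}

\noindent
Both theorems follow from one bound for the configuration model, Proposition~\ref{Prop_main}.
In this section we set up the interpolation, state the bound and deduce the theorems.

\subsection{Random warnings}
We consider multigraphs $G$ whose vertices carry finitely many {\em fields}, each with a parameter $\alpha\in[0,1]$.
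A field with parameter $\alpha$ issues a random {\em warning}, which equals $0$ with probability $\alpha$ and equals each $c\in[q]$ with probability $(1-\alpha)/q$.
Different fields act independently.
The warning $c\in[q]$ forbids colour $c$ at the vertex of the field, while the warning $0$ forbids nothing.
Given the warnings, a {\em solution} is a colouring of $G$ in which no vertex receives a colour forbidden to it.
Let
\[
P(G)=\text{the probability, over the warnings only, that $G$ has a solution.}
\]

Two cases are immediate.
If $G$ has no fields, then $P(G)$ is the indicator that $G$ is $q$-colourable.
If $G$ is a single vertex with no edges and with fields of parameters $\ALPHA_1,\ldots,\ALPHA_k$, then $P(G)$ is the probability that some colour is not forbidden.
By inclusion--exclusion this equals $\vW_k$ from~\eqref{eqWU}.
Considering the event that colour $1$ is not forbidden, we see that
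\begin{equation}\label{eqBounds}
(1-1/q)^k\leq\vW_k\leq1,\qquad\mbox{and clearly}\qquad 1-1/q\leq\vU\leq1.
\end{equation}
In particular, $\Sigma_{d,q}(\alpha)$ and $\Sigma^*_{d,q}(\fa)$ are finite.

\subsection{The interpolation scheme}
Fix degrees $\delta_1,\ldots,\delta_n$ with sum $2M>0$, a distribution $\fa$ on $[0,1]$ and an exponent $\theta\in(0,1]$.
Take the order $\vh_1,\ldots,\vh_{2M}$ to be independent of the samples $\ALPHA_1,\ALPHA_2,\ldots$ from $\fa$.
We build edges from the front of the list and fields from the back.
To be precise, for $m,k\geq0$ with $2m+k\leq2M$ let $\G_{m,k}$ have vertex set $[n]$ and
\begin{itemize}
\item for each $i\in[m]$, an edge joining the vertices of $\vh_{2i-1}$ and $\vh_{2i}$;
\item for each $j\in[k]$, a field with parameter $\ALPHA_j$ at the vertex of $\vh_{2M+1-j}$.
\end{itemize}
The $2M-2m-k$ unused half-edges are the {\em cavities} of $\G_{m,k}$.
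Define
\[
F(m,k)=\Erw\left[P(\G_{m,k})^\theta\right],\qquad\qquad\kappa=\Erw[\vU^\theta].
\]
At one end, $\G_{M,0}=\G$ has no fields.
At the other, $\G_{0,2M}$ has no edges and vertex $v$ carries $\delta_v$ independent fields.
Hence
\begin{equation}\label{eqEnds}
F(M,0)=\pr[\G\text{ is $q$-colourable}],\qquad\qquad F(0,2M)=\prod_{v=1}^n\Erw[\vW_{\delta_v}^\theta].
\end{equation}
The following inequality removes one field at a time.

\begin{proposition}\label{Prop_step}
Let $m,k\geq0$ and suppose that $s=2M-2m-k-1\geq0$. Then
\begin{equation}\label{eqStep}
F(m,k+1)\geq\frac\kappa2\,F(m,k)+\frac{s}{2(s+1)}\,F(m+1,k),
\end{equation}
where the last term is omitted if $s=0$.
\end{proposition}

\noindent
Iterating~\eqref{eqStep} leads from one end of the interpolation to the other, with the following result.

\begin{proposition}\label{Prop_main}
There is an absolute constant $C$ such that for all degrees $\delta_1,\ldots,\delta_n$ with sum $2M>0$, all $\fa$ and all $\theta\in(0,1]$,
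\[
\pr[\G\text{ is $q$-colourable}]\leq\exp(C\sqrt M)\,\Erw[\vU^\theta]^{-M}\prod_{v=1}^n\Erw[\vW_{\delta_v}^\theta].
\]
\end{proposition}

\noindent
The two propositions are proved in Sections~\ref{Sec_step} and~\ref{Sec_paths}.

\subsection{The choice of the exponent}
For the regular graph we take $\theta=1$.
For the binomial graph we take a small fixed $\theta$, because $\log\Erw[\vW_k^\theta]$ is then close to $\theta\,\Erw[\log\vW_k]$.

\begin{proof}[Proof of Theorem~\ref{Thm_reg}]
Let $\fa$ be the point mass at $\alpha\in[0,1]$.
Then $\vW_k=W_k$ and $\vU=U$ are constants, and $\Sigma_{d,q}(\alpha)=\log W_d-\frac d2\log U$.
With $\theta=1$ and all degrees equal to $d$, Proposition~\ref{Prop_main} reads
\[
\pr[\G\text{ is $q$-colourable}]\leq\exp\left(n\Sigma_{d,q}(\alpha)+C\sqrt{dn/2}\right).
\]
Conditioning on $\G$ being simple costs a bounded factor.
Choosing the best $\alpha$, we obtain~\eqref{eqRate}.

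It remains to check that $\Sigma_{d,q}<0$ for every $d\geq d_q$.
Partition $[0,1]$ into an interval $I_0$ of length $\alpha$ and intervals $I_1,\ldots,I_q$ of length $(1-\alpha)/q$.
Let $A_k$ be the set of points of $[0,1]^k$ for which at least one of $I_1,\ldots,I_q$ contains no coordinate.
Then $\operatorname{vol}(A_k)=W_k$, and deleting any coordinate maps $A_{k+1}$ into $A_k$.
Thus~\eqref{eqLW} gives $W_{k+1}^k\leq W_k^{k+1}$.
Consequently $\Sigma_{d,q}(\alpha)/d=\frac1d\log W_d-\frac12\log U$ is non-increasing in $d$.
For a suitable $\alpha$ it is negative at $d=d_q$, and hence for all $d\geq d_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_ER}]
As $d>d_q^*$, there are $0<d_0<d$ and $\fa$ with $\Sigma^*_{d_0,q}(\fa)<0$.
Let $\pi_k=\pr[\Po(d_0)=k]$ and choose $K$ so large that
\begin{equation}\label{eqTrunc}
\sum_{k=0}^K\pi_k\,\Erw[\log\vW_k]-\frac{d_0}2\,\Erw[\log\vU]<0.
\end{equation}
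The function
\[
\phi(\theta)=\sum_{k=0}^K\pi_k\log\Erw[\vW_k^\theta]-\frac{d_0}2\log\Erw[\vU^\theta]
\]
vanishes at $0$.
By~\eqref{eqBounds} we may differentiate under the expectations, and $\phi'(0)$ is the left side of~\eqref{eqTrunc}.
So we can fix $\theta\in(0,1]$ with $\phi(\theta)<0$.

Let $M=\lfloor d_0n/2\rfloor$.
Draw $2M$ vertices from $[n]$ uniformly and independently, and let $\vec H$ be the multigraph whose $i$th edge joins draws $2i-1$ and $2i$.
Given its degrees, $\vec H$ is distributed as the configuration model.
Let $\vec n_k$ be its number of vertices of degree $k$.
The degrees of two fixed vertices converge jointly to independent $\Po(d_0)$ variables, so Chebyshev's inequality gives $\vec n_k/n\to\pi_k$ in probability.
We apply Proposition~\ref{Prop_main} and bound the factors of the vertices of degree greater than $K$ by $1$.
This shows that w.h.p.\ the degrees are such that
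\[
\pr[\vec H\text{ is $q$-colourable}\mid\text{degrees}]
\leq\exp\left(C\sqrt M+\sum_{k=0}^K\vec n_k\log\Erw[\vW_k^\theta]-M\log\Erw[\vU^\theta]\right)
\leq\exp(n\phi(\theta)/2).
\]
Hence $\vec H$ is $q$-colourable with probability $o(1)$.

Now $\vec H$ is simple with probability $\prod_{i=0}^{M-1}(1-(n+2i)/n^2)=\Omega(1)$, and given this event it is a uniformly random graph with $M$ edges.
So w.h.p.\ a uniformly random graph with $M$ edges is not $q$-colourable.
Finally, since $d>d_0$, the graph $\GG(n,d/n)$ has at least $M$ edges w.h.p.
Given that it does, $M$ of its edges chosen at random form a uniformly random graph with $M$ edges.
\end{proof}

\section{Interpolation}\label{Sec_inter}

\subsection{Proof of Proposition~\ref{Prop_step}}\label{Sec_step}
We will express the effect of a new field or a new edge by an inner product, and then apply the following inequality.

\begin{lemma}\label{Lem_kernel}
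Let $I$ be a finite set and let $\vX,\vX',\vY,\vY'$ be independent random vectors in $[0,\infty)^I$ of Euclidean norm at most $1$.
Suppose that $\vX'$ is distributed as $\vX$ and that $\vY'$ is distributed as $\vY$.
Then for all $\theta\in(0,1]$,
\[
2\,\Erw\left[(1-\scal{\vX}{\vY})^\theta\right]\geq\Erw\left[(1-\scal{\vX}{\vX'})^\theta\right]+\Erw\left[(1-\scal{\vY}{\vY'})^\theta\right].
\]
\end{lemma}
\begin{proof}
All the inner products lie in $[0,1]$.
On this interval the binomial series gives
\[
(1-t)^\theta=1-\sum_{\ell\geq1}c_\ell t^\ell,\qquad\mbox{where}\qquad c_\ell=\frac\theta{\ell!}\prod_{j=1}^{\ell-1}(j-\theta)\geq0,\qquad\sum_{\ell\geq1}c_\ell=1.
\]
So the left side of the claimed inequality minus the right side equals $\sum_{\ell\geq1}c_\ell\Delta_\ell$, where
\[
\Delta_\ell=\Erw\left[\scal{\vX}{\vX'}^\ell-2\scal{\vX}{\vY}^\ell+\scal{\vY}{\vY'}^\ell\right].
\]
Multiplying out the powers and using independence, we find
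\[
\Delta_\ell=\sum_{i_1,\ldots,i_\ell\in I}\big(\Erw[\vX_{i_1}\cdots\vX_{i_\ell}]-\Erw[\vY_{i_1}\cdots\vY_{i_\ell}]\big)^2\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_step}]
Condition on the first $2m$ and the last $k$ half-edges of the list and on $\ALPHA_1,\ldots,\ALPHA_k$, and write $\Erw'$ for the conditional expectation.
This fixes $G=\G_{m,k}$ and its $s+1$ cavities, whose order is still uniformly random.
Thus $\G_{m,k+1}$ arises from $G$ by adding a field at a uniformly random cavity, with an independent parameter drawn from $\fa$.
If $s\geq1$, then $\G_{m+1,k}$ arises from $G$ by joining a uniformly random pair of distinct cavities.
It suffices to prove that
\begin{equation}\label{eqCond}
2\,\Erw'\left[P(\G_{m,k+1})^\theta\right]\geq\kappa\,P(G)^\theta+\frac s{s+1}\,\Erw'\left[P(\G_{m+1,k})^\theta\right],
\end{equation}
where here and below the term involving $\G_{m+1,k}$ is read as $0$ if $s=0$.
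Adding an edge or a field cannot increase $P$, so all terms vanish if $P(G)=0$.
Assume therefore that $P(G)>0$.

Let $\Omega\subset\{0,1,\ldots,q\}^k$ be the set of outcomes of the warnings for which $G$ has a solution, and let $\mu$ be the distribution of the warnings conditioned on $\Omega$.
For $\omega\in\Omega$, say that a vertex $v$ is {\em frozen to $c$ under $\omega$} if every solution for $\omega$ gives $v$ the colour $c$.
This holds for at most one colour $c$.
For $v\in[n]$ and $\alpha\in[0,1]$ define vectors $x_v,y_\alpha$ indexed by $I=\Omega\times[q]$ by
\[
x_v(\omega,c)=\sqrt{\mu(\omega)}\cdot\vec 1\{v\text{ is frozen to $c$ under }\omega\},\qquad\qquad
y_\alpha(\omega,c)=\sqrt{\mu(\omega)}\cdot\frac{1-\alpha}q.
\]
They have non-negative entries and norm at most $1$, and
\begin{equation}\label{eqYY}
\scal{y_\alpha}{y_{\alpha'}}=(1-\alpha)(1-\alpha')/q.
\end{equation}

Given $\omega\in\Omega$, forbidding colour $c$ at $v$ destroys all solutions if and only if $v$ is frozen to $c$.
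Hence, if $G+(v,\alpha)$ denotes $G$ with an extra field of parameter $\alpha$ at $v$, then
\begin{equation}\label{eqXY}
P(G+(v,\alpha))=P(G)\,(1-\scal{x_v}{y_\alpha}).
\end{equation}
Further, a new edge $uv$ destroys all solutions if $u$ and $v$ are frozen to the same colour, an event of $\mu$-probability $\scal{x_u}{x_v}$.
The edge may also destroy all solutions in other cases, but this only decreases $P$.
Thus for all $u,v\in[n]$, equal or not,
\begin{equation}\label{eqXX}
P(G+uv)\leq P(G)\,(1-\scal{x_u}{x_v}).
\end{equation}

Now draw two cavities uniformly and independently, and let $\vec u,\vec v$ be their vertices.
Let $\ALPHA,\ALPHA'$ be two further independent samples from $\fa$, and put
$\vX=x_{\vec u}$, $\vX'=x_{\vec v}$, $\vY=y_{\ALPHA}$ and $\vY'=y_{\ALPHA'}$.
By~\eqref{eqYY}, \eqref{eqXY} and~\eqref{eqXX}, respectively,
\begin{align*}
P(G)^\theta\,\Erw'\left[(1-\scal{\vY}{\vY'})^\theta\right]&=\kappa\,P(G)^\theta,\\
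P(G)^\theta\,\Erw'\left[(1-\scal{\vX}{\vY})^\theta\right]&=\Erw'\left[P(\G_{m,k+1})^\theta\right],\\
P(G)^\theta\,\Erw'\left[(1-\scal{\vX}{\vX'})^\theta\right]&\geq\frac s{s+1}\,\Erw'\left[P(\G_{m+1,k})^\theta\right].
\end{align*}
In the last line we used that the two cavities are distinct with probability $s/(s+1)$, and dropped the non-negative contribution of the event that they coincide.
Thus~\eqref{eqCond} follows from Lemma~\ref{Lem_kernel}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_main}}\label{Sec_paths}
Call the number $2M-2m-k$ of cavities the {\em height} of the term $F(m,k)$.
Inequality~\eqref{eqStep} bounds a term of height $s$ from below by terms with one field fewer.
It allows a step up to height $s+1$ with weight $\kappa/2$ and, if $s\geq1$, a step down to height $s-1$ with weight $s/(2(s+1))$.

Start from $F(0,2M)$, which has height $0$, and apply~\eqref{eqStep} to all terms $2M$ times, so that no fields remain.
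The result is a sum of non-negative terms, one for each path of $2M$ steps $\pm1$ that starts at $0$ and never goes below $0$.
Keep only the paths that end at $0$, that is, the Dyck paths.
Each of them has $M$ steps up and $M$ steps down, and ends at $F(M,0)$.
Hence
\begin{equation}\label{eqPaths}
F(0,2M)\geq\kappa^MF(M,0)\cdot4^{-M}\sum_{\text{Dyck paths }\gamma}w(\gamma),
\end{equation}
where $w(\gamma)$ contains a factor $s/(s+1)$ for each step of $\gamma$ from a height $s$ down to $s-1$.

To bound the sum, let $R=\lceil\sqrt M\rceil$ and $L=M-R$, so that $0\leq L<M$.
Consider the paths that take $R$ steps up, then follow a Dyck path of length $2L$ raised to height $R$, and then take $R$ steps down.
Their number is the Catalan number
\[
\frac1{L+1}\binom{2L}L\geq\frac{4^L}{(L+1)(2L+1)}\geq\frac{4^{M-R}}{2M^2}.
\]
Each of the $L$ steps down in the middle part starts at a height $s>R$ and contributes $s/(s+1)\geq\exp(-1/R)$.
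The last $R$ steps together contribute $\prod_{s=1}^Rs/(s+1)=1/(R+1)$.
Therefore
\begin{equation}\label{eqCount}
4^{-M}\sum_\gamma w(\gamma)\geq\frac{4^{-R}\exp(-M/R)}{2M^2(R+1)}\geq\exp(-C\sqrt M)
\end{equation}
for an absolute constant $C$.
The proposition follows from~\eqref{eqEnds}, \eqref{eqPaths} and~\eqref{eqCount}.\qed

\end{document}
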